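# On the Free Distance of Multidimensional Convolutional Codes over a Fixed Field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper determines, to first order, the largest free distance of a convolutional code in two or more variables, when the alphabet is fixed and the memory grows. The answer is the value allowed by Plotkin's averaging argument, and almost every encoder attains it. For each $R<1$ the result covers all but finitely many of the pairs $(k,n)$ with $k\le Rn$. Nothing similar holds for binary codes in one variable.

Let $F=\mathbb F_q$, let $D\ge 2$, and let $A=F[z_1^{\pm1},\dots,z_D^{\pm1}]$. An *encoder* is a $k\times n$ matrix $G$ over $A$. Its *free distance* is
$$
d(G)=\min\{\operatorname{wt}(uG)\ :\ u\in A^k,\ u\ne0\},
$$
where $\operatorname{wt}$ counts nonzero coefficients. If $d(G)>0$, the rows of $G$ are a basis of a $D$-dimensional convolutional code of rate $k/n$, and $d(G)$ is the minimum distance of that code. Allowing negative exponents does not affect the distance.

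Fix a $D$-dimensional convex polytope $P\subset\mathbb R^D$, and let $N$ be the number of lattice points of $mP$. We say that $G$ has *memory* $m$ if all the exponents occurring in $G$ lie in $mP$. The unit cube bounds the degree in each variable, and the unit simplex bounds the total degree. Let $d_q(k,n,m)$ be the largest free distance of an encoder of memory $m$.

Our main result (Theorem 7.2) is the following. For every $R<1$ there is an integer $n_0=n_0(P,R)$ such that, for all $q$, all $n\ge n_0$ and all $k\le Rn$,
$$
d_q(k,n,m)=\Big(1-\frac1q\Big)\,nN+O(m^{D-1}\log m)\qquad(m\to\infty).
\tag{1.1}
$$
The same formula holds for $d(G)$, with probability tending to $1$, when $G$ is chosen uniformly at random. Since $N$ has order $m^D$, the error is of lower order. Notice that the main term does not involve $k$.

Take for $P$ the simplex. Under the same hypotheses, the largest free distance of a polynomial encoder whose row degrees add up to at most $\delta$ is then
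$$
\Big(1-\frac1q+o(1)\Big)\,n\binom{\lfloor\delta/k\rfloor+D}{D}.
\tag{1.2}
$$

For the cube, (1.1) also holds in the explicit range $n\ge6\cdot2^Dk$. For every $P$ and every $k<n$, we show that $d_q(k,n,m)$ has order $m^D$. We do not determine the leading constant for the remaining pairs $(k,n)$, we do not treat $k=n$, and our encoders are not explicit.

The difficulty is that an encoder has only $knN$ coefficients, while it has to be good for infinitely many inputs. We therefore look at an output through bounded windows. To an input $u$ and a window we attach two ranks, $\rho$ and $r$. They are the dimensions, as seen in the window, of two truncations of the ideal $(u_1,\dots,u_k)$. The first measures the randomness present in the output. The second controls the number of inputs that have to be considered. If $W$ is the weight in the window divided by $(1-1/q)n$, a counting argument gives an inequality of the form
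$$
\sqrt W\ \ge\ \sqrt\rho-\sqrt{Rr}-\varepsilon\sqrt N .
\tag{1.3}
$$
When the window is a half-space, passing to initial monomials and applying the Brunn–Minkowski inequality gives
$$
\sqrt\rho\ \ge\ \sqrt r+(1-\varepsilon)\sqrt N ,
\tag{1.4}
$$
and this requires $D\ge2$. It remains to find suitable windows near the vertices of the Newton polytope of $u$, and to remove the loss $\varepsilon$.

Multidimensional convolutional codes go back to Fornasini and Valcher [4] and Weiner [13]; see [10] for a survey. Work on their free distance has concentrated on the generalized Singleton bound, whose main term is $n\binom{\lfloor\delta/k\rfloor+D}{D}$, and on codes that attain it. This is done by Climent, Napp, Perea and Pinto [2] for $D=2$, and by Abreu, Lieb, Pinto and Simões [1] for general $D$. The field in such constructions has to grow with the degree, so they leave open what is possible over a fixed field. Formula (1.2) says that exactly the fraction $1-1/q$ of the Singleton bound survives. We know of no earlier asymptotic determination of this kind. Products of $D$ codes in one variable reach at most the fraction $(1-1/q)^D$ of $nN$.

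In one variable, the classical upper bound is Heller's [7,6] and the classical lower bound is Costello's [3]. Zigangirov [14] proved the latter for time-invariant codes with long branches, and our hypothesis $n\ge n_0$ is of the same nature as his. The combination of initial monomials with the Brunn–Minkowski inequality is borrowed from the theory of Newton–Okounkov bodies [9].

## 2. Notation and first remarks

We put $\theta=1-1/q$. The sup norm on $\mathbb R^D$ is written $\|\cdot\|$, and $Q(t)=[-t,t]^D$. For $X\subset\mathbb R^D$, we write $|X|$ for the number of lattice points of $X$, and $A_X$ for the space of Laurent polynomials with exponents in $X$. The restriction $f|_X$ is obtained by deleting from $f$ the terms with exponent outside $X$. For fixed $L$ and convex $X\subset Q(Lm)$ one has, uniformly in $X$,
$$
|X|=\operatorname{vol}X+O(m^{D-1}).
\tag{2.1}
$$

Multiplying $G$ by a monomial does not change $d(G)$. After translating and rescaling, we may therefore assume that $0$ is interior to $P$, that $P\subset(-1,1)^D$, and that the exponents of $G$ range over
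$$
B=mP+y,\qquad y\in Q(1),
$$
where $m$ is now a real parameter. Then $N=|B|$. All statements are made for $m$ large in terms of the other parameters. In particular $B\subset Q(m)$.

We fix $R$ with $0<R<1$ and assume $k\le Rn$, except in Proposition 8.2. The letter $C$ denotes constants depending only on $P$. The constants implied by $O$ may depend on everything except $m$ and the input. The encoder $G$ is *random* if its entries are independent and uniform in $A_B$. An event holds *almost surely* if its probability tends to $1$ as $m\to\infty$.

An *input* is a nonzero $u\in A^k$. Its *support* $\Sigma$ is the set of exponents occurring in its components, and its *vertices* are those of the convex hull of $\Sigma$. When $u$ and $G$ are understood, we set
$$
W(Y)=\frac{\operatorname{wt}\big((uG)|_Y\big)}{\theta n},\qquad W=W(\mathbb R^D).
$$
This is additive in $Y$, and $W(Y)$ depends on $u$ only through $u|_{Y-B}$.

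A linear form $\ell$ defines a translation-invariant total order on $\mathbb Z^D$: compare the values of $\ell$, and break ties lexicographically. Let $\operatorname{in}(f)$ be the least exponent of $f\ne0$. A finite-dimensional subspace $V\subset A$ has a basis with distinct initial exponents. Consequently, for every half-space $H=\{\ell\le h\}$,
$$
\dim V|_H=|\operatorname{in}(V)\cap H| ,
\tag{2.2}
$$
where $\operatorname{in}(V)=\{\operatorname{in}(f):0\ne f\in V\}$.

We use two inequalities from convex geometry [5]. The Brunn–Minkowski inequality states that
$$
\operatorname{vol}(X+Y)^{1/D}\ge\operatorname{vol}(X)^{1/D}+\operatorname{vol}(Y)^{1/D}
$$
for nonempty bounded finite unions $X,Y$ of convex sets. For the second, let $\nu_1,\dots,\nu_s$ be the outer unit normals of the facets of $P$, and let $\alpha_1,\dots,\alpha_s$ be the $(D-1)$-volumes of these facets. Minkowski's first inequality states that, for every convex body $X$,
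$$
\sum_j\alpha_j\max_{x\in X}\langle\nu_j,x\rangle\ \ge\ D\,(\operatorname{vol}P)^{1-1/D}(\operatorname{vol}X)^{1/D}.
\tag{2.3}
$$

## 3. The upper bound

The argument of this section is Heller's [7].

**Proposition 3.1.** *If some row of $G$ has all its entries in $A_B$, then*
$$
d(G)\le\theta nN+O(m^{D-1}\log m).
$$

*Proof.* We may assume that the row is nonzero. Multiply it by all polynomials in $z_1$ of degree less than $t$. The products form a linear block code of dimension $t$.

The set $B$ meets $O(m^{D-1})$ lattice lines parallel to the first axis. So this block code has length at most $n(N+O(tm^{D-1}))$. Each coordinate is nonzero on at most a fraction $\theta$ of the words. The average weight of a nonzero word is therefore at most
$$
\frac{\theta n\,\big(N+O(tm^{D-1})\big)}{1-q^{-t}} .
$$
Take $t=\lceil\log_qm\rceil$. ∎

*Remark.* For $D=1$ and $q=2$ this bound is never attained asymptotically. Suppose that encoders of degree $m$ had $d(G)\ge(\frac12-o(1))nm$. The inputs of degree less than $xm$ would give block codes with asymptotic rate $kx/(n(1+x))$ and relative distance at least $1/(2(1+x))$. By the first bound of [11], such a relative distance forces the rate to be $O(x^2\log(1/x))$. This is impossible for small $x>0$.

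## 4. The two ranks associated to an input

Let $\beta>0$ be small, and put $E=Q(\beta m)$, so that $E\subset B$. The value of $\beta$ will be chosen in Section 7. For an input $u$ set
$$
V_B=\sum_iu_iA_B,\qquad V_E=\sum_iu_iA_E ,
$$
and for $Y\subset\mathbb R^D$ set
$$
\rho(Y)=\dim V_B|_Y,\qquad r(Y)=\dim V_E|_Y .
$$
Both ranks increase with $Y$, and $r(Y)\le\rho(Y)\le|Y|$.

**Proposition 4.1.** *If $a$ is a vertex of $u$ and $Y\subset a+B$, then $\rho(Y)=|Y|$.*

*Proof.* Choose a linear form whose minimum on $\Sigma$ is attained only at $a$. Choose a component $u_i$ in which $z^a$ occurs. For each lattice point $p$ of $Y$, the polynomial $u_iz^{p-a}$ belongs to $V_B$ and has initial exponent $p$. The restrictions of these polynomials to $Y$ are linearly independent. ∎

**Proposition 4.2.** *There is a constant $C_1=C_1(P)$ with the following property. Let $\ell$ be a linear form with $|\ell(x)|\le\|x\|$ for all $x$. Put $H=\{\ell\le h\}$ and $H'=\{\ell\le h+m\}$. If $H$ meets $\Sigma$, then*
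$$
\sqrt{\rho(H')}\ \ge\ \sqrt{r(H)}+(1-C_1\beta)\sqrt N .
$$

*Proof.* Choose $\kappa$ with $Q(1)\subset\kappa P$, and put $B'=(1-2\kappa\beta)mP+y$. Then $B'+Q(1)+E\subset B$. Let $T$ be the set of lattice points of $B'+Q(1)$. We have $z^tV_E\subset V_B$ for $t\in T$, and $T\subset Q(m)$.

Let $S=\operatorname{in}(V_E)\cap H$. This set is nonempty, because $V_E$ contains the components of $u$. By (2.2) it has $r(H)$ elements. Since $S+T\subset\operatorname{in}(V_B)\cap H'$, formula (2.2) also gives $\rho(H')\ge|S+T|$.

Rounding coordinates down shows that $[0,1)^D+B'\subset T+[0,1)^D$. Hence
$$
|S+T|\ \ge\ \operatorname{vol}\big(S+[0,1)^D+B'\big)\ \ge\ \big(|S|^{1/D}+(\operatorname{vol}B')^{1/D}\big)^D .
$$
As $D\ge2$, we have $(x+x')^{D/2}\ge x^{D/2}+x'^{D/2}$ for $x,x'\ge0$. It follows that
$$
\sqrt{\rho(H')}\ge\sqrt{r(H)}+\sqrt{\operatorname{vol}B'} .
$$
Finally, $\sqrt{\operatorname{vol}B'}\ge(1-(\kappa D+1)\beta)\sqrt N$ by (2.1). ∎

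## 5. The weight of an output in a window

We now give (1.3) its precise form.

**Proposition 5.1.** *Let $L\ge1$ and $\varepsilon>0$. For every sufficiently small $\beta$ there is an integer $n_0=n_0(P,L,\varepsilon,\beta)$ such that, if $n\ge n_0$, a random encoder almost surely has the following property.*

*Let $u$ be any input and let $a\in\mathbb Z^D$. Let $Y,Z\subset a+Q(Lm)$, where $Z$ is convex and $Y$ is a set-theoretic difference of two convex sets (the second may be empty). If $(Y-B)\cap\Sigma\subset Z$, then*
$$
\sqrt{W(Y)}\ \ge\ \sqrt{\rho(Y)}-\sqrt{R\,r(Z)}-\varepsilon\sqrt N .
$$

The proof rests on two lemmas. The first concerns a single input.

**Lemma 5.2.** *For fixed $u$, $Y$ and $x>0$, and for random $G$,*
$$
\Pr\Big[\sqrt{W(Y)}\le\sqrt{\rho(Y)}-\sqrt x\,\Big]\le q^{-nx}.
$$
*Outside this event one has*
$$
W(Y)\ge\rho(Y)-2\sqrt{x\,\rho(Y)} .
\tag{5.1}
$$

*Proof.* Write $\rho=\rho(Y)$. If $x>\rho$, the event is empty and the right side of (5.1) is at most $0$. So assume $x\le\rho$. Then (5.1) follows by squaring.

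The $n$ components of $(uG)|_Y$ are independent and uniform in $V_B|_Y$. This space projects isomorphically onto some set of $\rho$ coordinates. So the weight of $(uG)|_Y$ is at least a binomial variable with parameters $n\rho$ and $\theta$.

Put $\xi=(1-\sqrt{x/\rho})^2$. By the Chernoff–Hoeffding bound [8], this variable is at most $\xi\theta n\rho$ with probability at most $e^{-n\rho I(\xi)}$, where
$$
I(\xi)=\theta\xi\ln\xi+(1-\theta\xi)\ln\frac{1-\theta\xi}{1-\theta}.
$$
It therefore suffices to show that $f(\xi)=I(\xi)-(1-\sqrt\xi)^2\ln q$ is nonnegative on $[0,1]$.

We have $f(0)=f(1)=f'(1)=0$, and
$$
2\xi^{3/2}f''(\xi)=\frac{2\theta\sqrt\xi}{1-\theta\xi}-\ln q .
$$
The right side is increasing, negative at $0$ and positive at $1$. So $f$ is concave on some interval $[0,\xi_0]$ and convex on $[\xi_0,1]$. It is nonnegative on the second interval because $f(1)=f'(1)=0$. It is then nonnegative on the first, because it is so at both endpoints. ∎

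The second lemma says that an input of rank $r$ in $Z$ is described there by about $kr$ symbols, up to a cost that does not depend on $k$.

**Lemma 5.3.** *There are constants $C'=C'(P,L)$ and $C''=C''(P,L,\beta)$ with the following property. Let $Z\subset Q(Lm)$ be convex and let $r\ge0$. As $u$ ranges over the inputs with $r(Z)\le r$, the number of distinct restrictions $u|_Z$ is at most*
$$
2^k\,q^{\,k(r+C'\beta N)+C''N}.
$$

*Proof.* Let $\partial Z$ be the set of lattice points $p\in Z$ such that $p+Q(2\beta m)\not\subset Z$. Put $t=\lceil2D\beta m\rceil$. For $p\in\partial Z$, convexity shows that one of the $2D$ points $p\pm te_i$ lies outside $Z$. Counting along lines parallel to the axes gives
$$
|\partial Z|\le2Dt\,(2Lm+1)^{D-1}.
$$
Hence $|\partial Z|+|E|\le C'\beta N$ for a suitable $C'$.

Given $u$, choose a maximal subset $\mathcal I\subset\{1,\dots,k\}$ for which the map
$$
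\bigoplus_{i\in\mathcal I}A_E\longrightarrow A_Z,\qquad(g_i)\longmapsto\Big(\sum_{i\in\mathcal I}u_ig_i\Big)\Big|_Z
$$
is injective. Let $V$ be its image. Then $\dim V\le r$, and $\mathcal I$ has at most $|Z|/|E|$ elements. By maximality, for each $j\notin\mathcal I$ there is a nonzero $g_j\in A_E$ with $(u_jg_j)|_Z\in V$.

Record the following data:

1. the set $\mathcal I$;
2. the restrictions $u_i|_{Z-E}$ for $i\in\mathcal I$, which determine $V$;
3. for each $j\notin\mathcal I$, the polynomial $g_j$, the element $(u_jg_j)|_Z$ of $V$, and the restriction $u_j|_{\partial Z}$.

The data in (2) consist of at most $|Q((L+1)m)|^2/|E|\le C''N$ symbols. Once (1) and (2) are given, the data in (3) take at most $q^{r+C'\beta N}$ values for each $j$. So it is enough to show that the record determines $u|_Z$.

Let $f$ be the difference of two candidates for $u_j$, where $j\notin\mathcal I$. Then $f|_{\partial Z}=0$ and $(fg_j)|_Z=0$. Suppose that $f|_Z\ne0$. In the lexicographic order, let $p=\operatorname{in}(f|_Z)$ and $e=\operatorname{in}(g_j)$. Since $p\notin\partial Z$, the point $p+e$ lies in $Z$, and so does $p+e-e'$ for every $e'\in E$. The coefficient of $z^{p+e}$ in $fg_j$ is then the product of the coefficients of $z^p$ in $f$ and of $z^e$ in $g_j$. It is nonzero, which is a contradiction. ∎

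*Proof of Proposition 5.1.* Translating $u$, we may take $a=0$. Choose $\beta$ with $C'\beta\le\varepsilon^2/3$, and then $n_0\ge3C''/\varepsilon^2$.

Fix the sets of lattice points of $Y$ and $Z$, and fix the value $r$ of $r(Z)$. Since $(Y-B)\cap\Sigma\subset Z$, neither $W(Y)$ nor $\rho(Y)$ changes when $u$ is replaced by $u|_Z$. Apply Lemma 5.2, with $x=Rr+\varepsilon^2N$, to each of the restrictions counted in Lemma 5.3. As $k\le Rn$, the probability that one of them fails is at most
$$
2^k\,q^{\,k(r+C'\beta N)+C''N-nRr-n\varepsilon^2N}\ \le\ 2^kq^{-n\varepsilon^2N/3}.
$$

A convex set meets each lattice line parallel to the first axis in an interval. So there are only $\exp(O(m^{D-1}\log m))$ choices for $r$ and for the lattice points of $Y$ and $Z$. The total probability of failure therefore tends to $0$. To finish, note that $\sqrt x\le\sqrt{Rr}+\varepsilon\sqrt N$. ∎

## 6. Short inputs

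Proposition 5.1 loses a term $\varepsilon\sqrt N$, which cannot be afforded when $u$ is close to a monomial. Such inputs are few enough to be counted directly.

**Proposition 6.1.** *There is a constant $\sigma=\sigma(P,R)>0$ such that, almost surely, every input whose support has diameter at most $\sigma m$ in the sup norm satisfies*
$$
W\ge N-O(m^{D-1}\log m).
$$

*Proof.* Translate $u$ so that $0$ is one of its vertices. Put
$$
h_j=\max_{p\in\Sigma}\langle\nu_j,p\rangle\ge0,\qquad U=\{p:\langle\nu_j,p\rangle\le h_j\ \text{for all }j\}\supset\Sigma ,
$$
and define
$$
t=\frac{\sum_j\alpha_j(h_j+\sqrt D)}{Dm\operatorname{vol}P}.
$$
Then $t\le C\sigma$, and we take $\sigma$ so small that $t\le1$. Applying (2.3) to $U+[0,1]^D$, and using $D\ge2$, we obtain
$$
|U|\le\operatorname{vol}\big(U+[0,1]^D\big)\le t^Dm^D\operatorname{vol}P\le t^2m^D\operatorname{vol}P .
\tag{6.1}
$$

We use $s+1$ windows. The first is $Y_0=B$. For $1\le j\le s$, let $\Phi_j$ be the part of the $j$-th facet of $B$ at distance at least $2\sqrt D\,\sigma m$, in the Euclidean norm, from the hyperplanes of all the other facets. Its $(D-1)$-volume is at least $(1-C\sigma)\alpha_jm^{D-1}$. Let
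$$
Y_j=\{p+\lambda\nu_j\ :\ p\in\Phi_j,\ 0<\lambda\le h_j\}.
$$
These prisms are disjoint from $B$ and from one another, as one sees by projecting to the nearest point of $B$.

Let $a_j$ be a vertex of $u$ with $\langle\nu_j,a_j\rangle=h_j$. The point $p+\lambda\nu_j-a_j$ satisfies the $j$-th inequality defining $B$. It lies within Euclidean distance $2\sqrt D\,\sigma m$ of $p$, so it also satisfies the others. Thus $Y_j\subset a_j+B$. Proposition 4.1 now gives $\rho(Y_j)=|Y_j|$ for $0\le j\le s$. Moreover, by (2.1),
$$
\sum_{j\ge1}|Y_j|\ge(1-C\sigma)\,DtN-O(m^{D-1}),\qquad|Y_j|\le C\sigma N\quad(j\ge1).
\tag{6.2}
$$

There are $m^{O(1)}$ possibilities for $U$, and at most $q^{nR|U|}$ inputs for each of them. Apply Lemma 5.2 with $x=R|U|+(\log m)^2$. Almost surely, (5.1) holds for all these inputs and all their windows.

By (6.1), we have $\sqrt x\le t\sqrt{Rm^D\operatorname{vol}P}+\log m$. Adding the inequalities (5.1) and using (6.2), we find
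$$
W\ \ge\ N+tN\big(D-2\sqrt R-C\sqrt\sigma\,\big)-O(m^{D-1}\log m).
$$
Since $D\ge2>2\sqrt R$, the bracket is positive for small $\sigma$. ∎

## 7. Long inputs and the main theorem

Fix $\sigma$ as in Proposition 6.1. Call an input *long* if its support has diameter greater than $\sigma m$. There is no upper limit on this diameter.

**Proposition 7.1.** *There is an integer $n_0=n_0(P,R)$ such that, if $n\ge n_0$, then almost surely every long input satisfies $W\ge N$.*

*Proof.* We begin by choosing constants, all of which depend only on $P$ and $R$. Let $C_2$ be such that $|Q(tm)|\le C_2t^DN$ for $t\ge1$. Put
$$
\eta=1-R^{1/4},\qquad c=\eta^2/4,\qquad K=\lceil1/c\rceil,\qquad\gamma=1/(DK^2).
$$
Choose an integer $J\ge2$ with $R^{-(J-1)/2}>C_2J^D$. Set $\Gamma=(4J+3)/\gamma$ and $j_0=J+3$. Let
$$
c'=\min_{\|p\|\ge\sigma/2}\frac{\operatorname{vol}\big((p+P)\smallsetminus P\big)}{2\operatorname{vol}P}>0,\qquad\tau=\frac{\min(c,c')}8 .
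$$
Choose an integer $i_0\ge1$ such that
$$
R^{-i_0/2}\tau^2>C_2L^D,\qquad\text{where }L=\Gamma(j_0+2i_0).
$$
Put $\varepsilon=\eta\tau/2$. Finally, take $\beta$ and $n_0$ as in Proposition 5.1, with $C_1\beta\le\varepsilon$.

From now on, $G$ is any encoder having the property of Proposition 5.1, and $u$ is any long input. The rest of the proof is deterministic.

*(1) Every vertex carries some weight.* We claim that for each vertex $a$ of $u$,
$$
W\big(a+Q(Jm)\big)\ge cN .
\tag{7.1}
$$
Put $\rho_j=\rho(a+Q(jm))$. Proposition 4.1 gives $\rho_1\ge N$, while $\rho_J\le C_2J^DN$. By the choice of $J$, there is a $j$ with $1\le j<J$ and $\rho_{j+1}\le R^{-1/2}\rho_j$.

Apply Proposition 5.1 to $Y=a+Q(jm)$ and $Z=a+Q((j+1)m)$. Since $r(Z)\le\rho_{j+1}$, we get
$$
\sqrt{W(Y)}\ge(1-R^{1/4})\sqrt{\rho_j}-\varepsilon\sqrt N\ge\tfrac12\eta\sqrt N .
$$
This proves (7.1).

*(2) Either there are many vertices, or one of them is sharp.* Let $X$ be a maximal set of vertices with mutual distances greater than $2Jm$. If $X$ has at least $K$ elements, the cubes in (7.1) centred at its points are disjoint, and $W\ge KcN\ge N$.

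Suppose then that $X$ has fewer than $K$ elements. By maximality, every vertex is within $2Jm$ of $X$. Hence
$$
\Sigma\subset\operatorname{conv}X+Q(2Jm).
\tag{7.2}
$$

Choose a linear form $\ell$ with independent coefficients, uniform in $[-1/D,1/D]$. Then $|\ell(p)|\le\|p\|$ for all $p$. For fixed $p\ne0$, the probability that $|\ell(p)|<\gamma\|p\|$ is at most $D\gamma=K^{-2}$. So some such $\ell$ satisfies $|\ell(a-a')|\ge\gamma\|a-a'\|$ for all $a,a'\in X$.

Translate $u$ so that the minimum of $\ell$ on $X$ is attained at $0\in X$. Then $\|p\|\le\ell(p)/\gamma$ for $p\in X$, and hence for $p\in\operatorname{conv}X$. Put $H_j=\{\ell\le jm\}$. By (7.2), a point of $(\Sigma+Q(m))\cap H_j$ has norm at most $\gamma^{-1}(j+2J+1)m+(2J+1)m$. Therefore
$$
(\Sigma+Q(m))\cap H_j\subset Q(\Gamma jm)\qquad(j\ge1).
\tag{7.3}
$$

All elements of $V_B$ are supported in $\Sigma+Q(m)$. So, for $j\le j_0+2i_0$, replacing $H_j$ by $H_j\cap Q(Lm)$ changes none of $W$, $\rho$ and $r$. Put $r_j=r(H_j)$. We distinguish two cases.

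*(3) The case $r_{j_0}\ge\tau^2N$.* By (7.3), we have $r_{j_0+2i_0}\le C_2L^DN$. By the choice of $i_0$, there is a $j$ with $j_0\le j\le j_0+2i_0-2$ and $r_{j+2}\le R^{-1/2}r_j$.

Take $Y=H_{j+1}\cap Q(Lm)$ and $Z=H_{j+2}\cap Q(Lm)$. Then $Y-B\subset H_{j+2}$, so $(Y-B)\cap\Sigma\subset Z$ by (7.3). Propositions 5.1 and 4.2 give
$$
\begin{aligned}
\sqrt{W(Y)}&\ge\sqrt{r_j}+(1-C_1\beta)\sqrt N-\sqrt{R\,r_{j+2}}-\varepsilon\sqrt N\\
&\ge(1-2\varepsilon)\sqrt N+\eta\sqrt{r_j}\\
&\ge(1-2\varepsilon+\eta\tau)\sqrt N=\sqrt N .
\end{aligned}
$$

*(4) The case $r_{j_0}<\tau^2N$.* Put $Z=Q(j_0m)$. This cube lies in $H_{j_0}$, so $r(Z)<\tau^2N$.

Let $a$ be a vertex with $\|a\|\le(J+1)m$, and let $Y\subset a+B$ be a difference of two convex sets. Then $Y-B\subset Z$. Propositions 5.1 and 4.1 give $\sqrt{W(Y)}\ge\sqrt{|Y|}-2\tau\sqrt N$. Since $|Y|\le N$, it follows that
$$
W(Y)\ge|Y|-4\tau N .
\tag{7.4}
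$$
In particular $W(B)\ge(1-4\tau)N$.

As $u$ is long, it has a vertex $a$ with $\|a\|>\sigma m/2$. If $\|a\|>(J+1)m$, then $a+Q(Jm)$ is disjoint from $B$, and (7.1) gives
$$
W\ge(1-4\tau+c)N\ge N .
$$
Otherwise (7.4) applies to $Y=(a+B)\smallsetminus B$. This set has at least $c'N$ lattice points, by (2.1). Hence
$$
W\ge(1+c'-8\tau)N\ge N .
$$
This completes the proof. ∎

**Theorem 7.2.** *Let $D\ge2$, let $P$ be a $D$-dimensional convex polytope, and let $0<R<1$. There is an integer $n_0=n_0(P,R)$ such that, for every $q$, every $n\ge n_0$ and every $k$ with $1\le k\le Rn$,*
$$
d_q(k,n,m)=\Big(1-\frac1q\Big)nN+O(m^{D-1}\log m).
$$
*A random encoder of memory $m$ almost surely has free distance given by the same formula.*

*Proof.* Proposition 3.1 is the upper bound. Propositions 6.1 and 7.1 together cover all inputs, and give the lower bound. In particular $d(G)>0$, so $G$ has rank $k$. ∎

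**Corollary 7.3.** *Under the same hypotheses, with $P$ the unit simplex, the largest free distance of a polynomial encoder whose total row degrees add up to at most $\delta$ is given by (1.2) as $\delta\to\infty$.*

*Proof.* Put $m=\lfloor\delta/k\rfloor$, so that $N=\binom{m+D}{D}$. Every such encoder has a row of degree at most $m$, and Proposition 3.1 applies to it. Conversely, the row degrees of an encoder of memory $m$ add up to at most $\delta$. ∎

## 8. Encoders with few outputs

The integer $n_0$ obtained above is large. For the cube and low rates, two windows suffice and the range becomes explicit.

**Proposition 8.1.** *If $P=[0,1]^D$ and $n\ge6\cdot2^Dk$, the conclusions of Theorem 7.2 hold.*

*Proof.* Here we take $B=[0,m]^D$ with $m$ an integer; Proposition 4.1 and Lemma 5.2 hold for any $B$. Put $M=m+1$, so that $N=M^D$, and put $R=k/n$. Then $2^{D-1}R\le1/12$ and $R\le1/24$.

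Let $t$ be the largest width of $\Sigma$ in a coordinate direction. Use a lexicographic order in which that coordinate comes first. Let $a$ and $a'$ be the least and greatest points of $\Sigma$. Both are vertices.

Suppose that $t\ge M$. Then $a+B$ and $a'+B$ are disjoint. The output on $a+B$ depends only on the coefficients of $u$ at the points of $a+Q(m)$ that are not less than $a$. There are at most $2^{D-1}N$ such points. The same holds at $a'$, with the order reversed.

Apply Lemma 5.2, with $x=N/12+(\log m)^2$, to all these truncated inputs, taken up to translation. Almost surely, for every input with $t\ge M$,
$$
W\ge2\big(1-12^{-1/2}-o(1)\big)^2N>N .
$$

Suppose that $t<M$. Up to translation, there are at most $q^{k(t+1)^D}$ inputs with this value of $t$. Use the windows $a+B$ and $(a'+B)\smallsetminus(a+B)$. The second has at least $tM^{D-1}$ lattice points. Apply Lemma 5.2 with $x=R(t+1)^D+(\log m)^2$. Since $(t+1)^D\le(t+1)^2M^{D-2}$, almost surely all these inputs satisfy
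$$
W\ge N+tM^{D-1}-4\sqrt{Nx}\ge N+(1-4\sqrt R)\,tM^{D-1}-O(m^{D-1}\log m).
$$
We conclude by noting that $4\sqrt R<1$. ∎

For the remaining pairs $k<n$ we obtain the order of magnitude.

**Proposition 8.2.** *For all $P$, $q$ and $1\le k<n$, there is a constant $c_0=c_0(P,k)>0$ such that $d_q(k,n,m)\ge c_0N$ for large $m$. Hence $d_q(k,n,m)$ has order $m^D$.*

*Proof.* Adding zero columns, we may assume $n=k+1$. Choose $g_1,\dots,g_n$ independent and uniform in $A_B$.

Let $v\in A^n$ be nonzero, translated so that its lexicographically least exponent is $0$. By Proposition 4.1, the restriction of $\sum v_ig_i$ to $B$ is uniformly distributed. It therefore vanishes with probability $q^{-N}$. This restriction depends only on $v|_{Q(2m)}$.

There are at most $2^DC_2nN$ positions for the coefficients of $v|_{Q(2m)}$. So the number of such restrictions of weight at most $c_0N$ is at most $(2^DC_2\,enq/c_0)^{c_0N}$. This is at most $q^{N/2}$ if $c_0$ is small in terms of $P$ and $k$. Thus the $g_i$ can be chosen so that every nonzero solution of $\sum v_ig_i=0$ has weight greater than $c_0N$. In particular $g_n\ne0$.

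The encoder with rows $g_ne_i-g_ie_n$, for $1\le i\le k$, has rank $k$ and memory $m$. All its outputs are solutions of this equation. ∎

*Remark.* The hypothesis $n\ge n_0$ enters Theorem 7.2 at a single point: it absorbs the term $C''N$ of Lemma 5.3. We do not know whether (1.1) holds for all $k<n$.

## References

[1] Z. Abreu, J. Lieb, R. Pinto and R. Simões, Optimal multidimensional convolutional codes, arXiv:2603.24546.

[2] J.-J. Climent, D. Napp, C. Perea and R. Pinto, Maximum distance separable 2D convolutional codes, *IEEE Trans. Inform. Theory* **62** (2016), 669–680.

[3] D. J. Costello, Free distance bounds for convolutional codes, *IEEE Trans. Inform. Theory* **20** (1974), 356–365.

[4] E. Fornasini and M. E. Valcher, Algebraic aspects of two-dimensional convolutional codes, *IEEE Trans. Inform. Theory* **40** (1994), 1068–1082.

[5] R. J. Gardner, The Brunn–Minkowski inequality, *Bull. Amer. Math. Soc.* **39** (2002), 355–405.

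[6] H. Gluesing-Luerssen and W. Schmale, Distance bounds for convolutional codes and some optimal codes, arXiv:math/0305135.

[7] J. A. Heller, Short constraint length convolutional codes, *JPL Space Programs Summary* 37-54, vol. III (1968), 171–177.

[8] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* **58** (1963), 13–30.

[9] K. Kaveh and A. G. Khovanskii, Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, *Ann. of Math.* **176** (2012), 925–978.

[10] J. Lieb, R. Pinto and J. Rosenthal, Convolutional codes, arXiv:2001.08281.

[11] R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities, *IEEE Trans. Inform. Theory* **23** (1977), 157–166.

[12] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, second edition, Cambridge University Press, 2014.

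[13] P. A. Weiner, *Multidimensional Convolutional Codes*, Ph.D. thesis, University of Notre Dame, 1998.

[14] K. Sh. Zigangirov, New asymptotic lower bounds on the free distance of time-invariant convolutional codes, *Problems Inform. Transmission* **22** (1986), 104–111.
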